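\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator*{\Ex}{\mathbb{E}}
\DeclareMathOperator*{\Pro}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}
\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cT}{\mathcal{T}}

\title[Coboundary expanders from symmetries of odd order]{Bounded degree coboundary expanders\\ from symmetries of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
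\maketitle

\begin{abstract}
Chapman and Lubotzky settled the two dimensional case of a problem of Gromov by proving that bounded degree coboundary expanders with $\FF_2$ coefficients exist. Their proof, like the later ones, combines a local to global theorem for complexes of dimension at least $3$ with a computation of the cohomology of congruence subgroups.

We give a short, self-contained proof that uses neither. We take a $2$-dimensional complex with expanding links and a transitive symmetry group of odd order, and attach triangles along the orbits of two generators of that group. An elementary argument shows that the result is a coboundary expander.
\end{abstract}

\section{\textbf{Introduction}}

Coboundary expansion is the analogue for simplicial complexes of the edge expansion of graphs. It arose in the work of Linial--Meshulam \cite{LiM} on random complexes, and in the work of Gromov \cite{Gro} on topological overlapping. The purpose of this paper is to give an elementary proof that it is compatible with bounded degree in dimension $2$. We first recall the problem and its known solutions, and then describe our approach.

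\subsection*{Coboundary expansion and Gromov's problem}
Let $\cX$ be a finite $2$-dimensional simplicial complex. For $i=0,1$, its $i^{\rm th}$ \emph{coboundary Cheeger constant} is
\begin{equation}\label{eq:cheeger}
h_i^B(\cX,\FF_2)=\min\left\{\frac{\|\delta\alpha\|}{d(\alpha,B^i(\cX))}\ \middle|\ \alpha\in C^i(\cX)\setminus B^i(\cX)\right\},
\end{equation}
in the notation of Section \ref{sec:prelim}. A family of complexes is a family of \emph{coboundary expanders} if both constants are bounded away from zero on it. Measuring the distance to the cocycles instead of the coboundaries gives the weaker notion of \emph{cocycle expansion}. Gromov's examples of coboundary expanders have unbounded degree, and he asked whether this can be avoided. In dimension $2$ the answer is the following.

\begin{thm}[Chapman--Lubotzky, {\cite[Theorem 1.9]{CL}}]\label{thm:main}
There are constants $D,c>0$ and finite pure $2$-dimensional simplicial complexes $\cX_n$, with $|\cX_n(0)|\to\infty$, such that all vertex degrees are at most $D$ and
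\[
h_0^B(\cX_n,\FF_2)\geq c,\qquad h_1^B(\cX_n,\FF_2)\geq c.
\]
\end{thm}

\subsubsection*{\textbf{The known proofs}}
The proofs known to us follow a plan of Kaufman--Kazhdan--Lubotzky \cite{KKL}, which has two separate parts. One takes the $2$-skeleton of a complex of dimension at least $3$, and deduces cocycle expansion from the coboundary expansion of its links by a local to global theorem. One then proves that the first cohomology vanishes.

In \cite{CL}, the first part is the theorem of Evra--Kaufman \cite{EK} on quotients of Bruhat--Tits buildings, and the second uses strong approximation and the congruence subgroup property. Kaufman--Oppenheim--Weinberger \cite{KOW} found a more elementary proof with coset complexes. There the first part comes from \cite{KO2,DD}, and the second from a presentation of $SL_n(\FF_p[t])$, whose relations are imposed in stages on the universal cover. The same division appears in the recent solution of Gromov's problem in all dimensions $d\geq 3$ \cite{OAI}, where further references can be found. Hopkins--Ray \cite{HR} gave a simple combinatorial construction, but its degree is sub-polynomial rather than bounded.

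\subsubsection*{\textbf{Our approach}}
We stay in dimension $2$, and prove expansion and vanishing of cohomology together. The starting point is a complex $\cT$ whose links are good expander \textbf{graphs}, and on which a group $G$ of odd order acts transitively. We do not need to know whether $\cT$ is a cocycle expander, or what its cohomology is. The proof has three steps.
\begin{enumerate}
\item In $\cT$ there is a gap: the distance of an almost cocycle from the coboundaries is either very small or larger than $\frac1{30}$ (Section \ref{sec:small}).
\item Suppose that an almost cocycle is almost invariant, modulo coboundaries, under the \textbf{generators} of $G$. The gap stops errors from accumulating along words, so it is almost invariant under \textbf{all} of $G$. As $|G|$ is odd, it is then close to a coboundary (Section \ref{sec:invariant}).
\item Invariance under a generator is a local condition. It can be enforced by attaching a bounded number of triangles at each vertex (Section \ref{sec:construction}).
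\end{enumerate}
All the ingredients are proved below. They use only linear algebra, counting, and the multiplication of $3\times 3$ matrices.

Several ideas are borrowed. Step (1) is a version of \cite[Theorem 1.9]{KKL}; see also \cite{LuM}. The complex $\cT$ is a variant of the coset complexes of Kaufman--Oppenheim \cite{KO1}, built on a triangle of Heisenberg groups as in Ershov--Jaikin-Zapirain \cite{EJ}. The use of a gap to keep products of approximate symmetries accurate is modelled on the work of Kun--Thom \cite{KT} on almost automorphisms. The rest of step (2) is an approximate form of the classical averaging proof that $H^2(G,\FF_2)=0$, followed by the cone argument for the complete complex \cite{Gro,MW}. Odd order is also used, for exact cohomology, in \cite{KOW,OAI}. Step (3) was suggested by the left-right Cayley complexes of \cite{DELLM}. What is new, as far as we know, is Proposition \ref{prop:invariant} and its use in Proposition \ref{prop:blocks} in place of both parts of the earlier plan.

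\section{\textbf{Preliminaries}}\label{sec:prelim}

All complexes are finite, simplicial, $2$-dimensional and \emph{pure}, namely every cell lies in a triangle. We write $\cX(i)$ for the set of $i$-cells. The \emph{degree} of a vertex is its number of neighbors. The \emph{link} of a vertex $u$ is the graph on its neighbors in which $vw$ is an edge whenever $uvw$ is a triangle.

Let $C^i(\cX)$ be the space of functions $\cX(i)\to\FF_2$. The coboundary maps are
\[
\delta\beta(u,v)=\beta(u)+\beta(v),\qquad \delta\alpha(u,v,w)=\alpha(u,v)+\alpha(v,w)+\alpha(w,u).
\]
The space $B^0(\cX)$ consists of the two constant functions, and $B^1(\cX)=\delta C^0(\cX)$. The norm $\|\alpha\|$ of an $i$-cochain is the fraction of $i$-cells on which it equals $1$, and $d(\alpha,B^i(\cX))=\min_{\varphi\in B^i(\cX)}\|\alpha+\varphi\|$.

\begin{rem}
It is also common to weight a cell by the number of triangles containing it. On pure complexes of bounded degree this changes all norms by bounded factors, so Theorem \ref{thm:main} is the same statement for both conventions.
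\end{rem}

If a group $G$ acts on $\cX$, we put $\alpha^g(x)=\alpha(gx)$ for a cochain $\alpha$ and a cell $x$. This operation preserves norms, commutes with $\delta$, and satisfies $(\alpha^g)^h=\alpha^{gh}$.

Let $0\leq\lambda<1$. A regular graph is a \emph{$\lambda$-spectral expander} if the second largest eigenvalue of its normalized adjacency matrix is at most $\lambda$. In this case, for every real function $\varphi$ on the vertices and a uniformly random oriented edge $vw$,
\begin{equation}\label{eq:spectral}
\Ex[\varphi(v)\varphi(w)]\leq \Ex[\varphi]^2+\lambda\Var(\varphi).
\end{equation}

\begin{defn}\label{def:admissible}
A pair $(\cT,G)$ is \emph{admissible} if:
\begin{enumerate}
\item $\cT$ is a connected complex, and $G$ is a finite group of \textbf{odd order} that acts on it simplicially.
\item The action is transitive on vertices and on un-oriented edges.
\item Every link of $\cT$ is a $\frac1{31}$-spectral expander.
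\end{enumerate}
\end{defn}

By clause (2), the $1$-skeleton of $\cT$ and its links are regular graphs. So, if $(u,v,w)$ is a uniformly random ordered triangle of $\cT$, then $u$ is a uniform vertex and $uv$ is a uniform oriented edge. Given $u$, the pair $vw$ is a uniform oriented edge of the link of $u$. In particular, $\|\delta\beta\|\leq 2\|\beta\|$ for $\beta\in C^0(\cT)$.

\section{\textbf{Expansion of links implies expansion of small cochains}}\label{sec:small}

Let $(\cT,G)$ be admissible, and let $(u,v,w)$ be a uniformly random ordered triangle. The first lemma combines Oppenheim's trickling down theorem \cite{Opp} with the easy Cheeger inequality. Its short proof is given in Appendix \ref{app}.

\begin{lem}\label{lem:zero}
The $1$-skeleton of $\cT$ is a $\frac1{30}$-spectral expander. Moreover, every $\beta\in C^0(\cT)$ is within distance $2\|\delta\beta\|$ of a constant function.
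\end{lem}

\begin{lem}[cf.\ \cite{KKL}]\label{lem:gap}
If $\gamma\in C^1(\cT)$ satisfies $d(\gamma,B^1(\cT))\leq\frac1{30}$, then $d(\gamma,B^1(\cT))\leq\|\delta\gamma\|$.
\end{lem}

\begin{proof}
Adding a coboundary, we may assume that $m=\|\gamma\|$ equals $d(\gamma,B^1(\cT))$. Regard $\gamma$ as a real $\{0,1\}$-valued function, and let $a(u)$ be the fraction of edges at $u$ on which it is $1$. Then $a(u)\leq\frac12$, since otherwise flipping all the edges at $u$ would decrease the norm. Hence $\Ex[a]=m$ and $\Var(a)\leq\Ex[a^2]\leq\frac m2$.

Expanding $(1-2a(u))(1-2a(v))\geq0$ gives $a(u)+a(v)\leq\frac12+2a(u)a(v)$. By Lemma \ref{lem:zero} and \eqref{eq:spectral},
\[
\Ex[a^2]=\Ex\left[\gamma(u,v)\,\frac{a(u)+a(v)}2\right]\leq\frac m4+\Ex[a(u)a(v)]\leq\frac m4+m^2+\frac m{60}\leq\frac{3m}{10}.
\]
On the link of $u$, the function $v\mapsto\gamma(u,v)$ has mean $a(u)$ and variance at most $a(u)$. Applying \eqref{eq:spectral} to it and averaging over $u$, we get
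\[
\Ex[\gamma(u,v)\gamma(u,w)]\leq\Ex[a^2]+\frac m{31}\leq\frac m3.
\]
Finally, the parity of three bits $x,y,z$ is at least $x+y+z-2(xy+yz+zx)$. Therefore $\|\delta\gamma\|\geq 3m-6\cdot\frac m3=m$.
\end{proof}

\section{\textbf{Almost invariant almost cocycles are close to coboundaries}}\label{sec:invariant}

The next proposition is the heart of the proof. The point is that the bound does not depend on the size of $G$, or on its diameter with respect to $S$.

\begin{prop}\label{prop:invariant}
Let $(\cT,G)$ be admissible, let $S$ generate $G$, and let $k$ be the order of a vertex stabilizer. Assume that $\alpha\in C^1(\cT)$ satisfies
\[
\|\delta\alpha\|\leq\eps\qquad\text{and}\qquad\forall s\in S\ \colon\ \ d(\alpha+\alpha^s,B^1(\cT))\leq\eps.
\]
Then $d(\alpha,B^1(\cT))\leq100k\eps$.
\end{prop}

\begin{proof}
We may assume that $\eps<\frac1{100}$, as all distances are at most $1$.

\medskip
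\noindent\emph{Step 1: From the generators to the whole group.}
Let $\psi(g)=d(\alpha+\alpha^g,B^1(\cT))$. We claim that $\psi(g)\leq2\eps$ for all $g\in G$. This is clear for the identity. Assume it for $g$, and let $s\in S$. Since $\alpha+\alpha^{gs}=(\alpha+\alpha^g)^s+(\alpha+\alpha^s)$, we have $\psi(gs)\leq3\eps\leq\frac1{30}$. Thus Lemma \ref{lem:gap} applies, and improves this bound to
\[
\psi(gs)\leq\|\delta\alpha+(\delta\alpha)^{gs}\|\leq2\eps.
\]
Every element of the finite group $G$ is a product of elements of $S$, so the claim follows. Choose, for each $g\in G$, a cochain $\beta_g\in C^0(\cT)$ such that
\[
\eta_g=\alpha+\alpha^g+\delta\beta_g\qquad\text{satisfies}\qquad\|\eta_g\|\leq2\eps.
\]
We are still free to add a constant to each $\beta_g$.

\medskip
\noindent\emph{Step 2: Choosing the constants.}
Put $\Delta_{g,h}=\beta_{gh}+\beta_g^h+\beta_h$. Then $\delta\Delta_{g,h}=\eta_{gh}+\eta_g^h+\eta_h$ has norm at most $6\eps$. By Lemma \ref{lem:zero}, $\Delta_{g,h}$ is within $12\eps$ of a constant $c(g,h)\in\FF_2$. For all $g,h,\ell\in G$,
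\[
\Delta_{g,h}^\ell+\Delta_{gh,\ell}+\Delta_{g,h\ell}+\Delta_{h,\ell}=0,
\]
because every term appears twice when the sum is expanded. As $48\eps<1$, there is a vertex at which all four summands agree with their constants. Hence
\[
c(g,h)+c(gh,\ell)+c(g,h\ell)+c(h,\ell)=0.
\]
Let $b(g)=\sum_{\ell\in G}c(g,\ell)$. Summing over $\ell$, and using that $|G|$ is \textbf{odd}, we obtain $c(g,h)=b(gh)+b(g)+b(h)$. Replacing each $\beta_g$ by $\beta_g+b(g)$ therefore adds $c(g,h)$ to $\Delta_{g,h}$. After this change,
\[
\forall g,h\in G\ \colon\ \ \|\Delta_{g,h}\|\leq12\eps.
\]

\medskip
\noindent\emph{Step 3: An almost invariant representative.}
By averaging, there is a vertex $o$ with $\Pro_{g,h\in G}[\Delta_{g,h}(o)=1]\leq12\eps$. The sets $G(v)=\{h\in G\mid ho=v\}$ partition $G$ into parts of size $k$, and $gG(v)=G(gv)$. Define $f\in C^0(\cT)$ by $f(v)=\sum_{h\in G(v)}\beta_h(o)$. Since $k$ is odd,
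\[
\sum_{h\in G(v)}\Delta_{g,h}(o)=\sum_{h\in G(v)}\big(\beta_{gh}(o)+\beta_g(v)+\beta_h(o)\big)=f(gv)+\beta_g(v)+f(v).
\]
A union bound over the $k$ terms on the left gives $\Ex_g\|f^g+\beta_g+f\|\leq12k\eps$. Let $\gamma=\alpha+\delta f$. Then $\gamma+\gamma^g=\eta_g+\delta(f^g+\beta_g+f)$, and so
\begin{equation}\label{eq:almost_invariant}
\Ex_{g\in G}\|\gamma+\gamma^g\|\leq2\eps+24k\eps\leq26k\eps.
\end{equation}

\medskip
\noindent\emph{Step 4: The representative is small.}
Let $m=\|\gamma\|$. If an edge $e$ and an element $g$ are chosen uniformly and independently, then by edge transitivity $e$ and $ge$ are independent uniform edges. Thus the left side of \eqref{eq:almost_invariant} equals $2m(1-m)$. Every triangle on which $\delta\gamma=\delta\alpha$ vanishes has an edge on which $\gamma$ vanishes. Hence $1-\eps\leq3(1-m)$, and in particular $1-m\geq\frac14$. We conclude that $d(\alpha,B^1(\cT))\leq m\leq52k\eps$.
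\end{proof}

\section{\textbf{From admissible pairs to coboundary expanders}}\label{sec:construction}

\subsection{Attaching triangles along orbits}

We now enlarge $\cT$ so that every almost cocycle satisfies the assumptions of Proposition \ref{prop:invariant}.

\begin{defn}\label{def:blocks}
Let $(\cT,G)$ be admissible, and let $K_1,K_2$ be subgroups that together generate $G$. A \emph{block} is a set of vertices of the form
\[
K_i\tau=\{sv\mid s\in K_i,\ v\in\tau\},\qquad\tau\in\cT(2),\ i\in\{1,2\}.
\]
Let $\cX=\cX(\cT,K_1,K_2)$ be the complex whose cells are the sets of at most three vertices that lie in a common block.
\end{defn}

The complex $\cX$ is pure, contains $\cT$, and has the same vertices.

\begin{prop}\label{prop:blocks}
Assume that $|K_1|$, $|K_2|$, the degree of $\cT$ and the order of its vertex stabilizers are all at most $M$. Then the degrees of $\cX$ are bounded above, and $h_0^B(\cX,\FF_2)$ and $h_1^B(\cX,\FF_2)$ are bounded below, by positive constants that depend only on $M$.
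\end{prop}

\begin{proof}
All implied constants depend only on $M$. Let $N=|\cT(0)|$ and $S=K_1\cup K_2$.

A block has at most $3M$ vertices. Since $K_i\tau=K_i(s\tau)$ for $s\in K_i$, every block containing a vertex $u$ has the form $K_i\tau$ with $u\in\tau$. So $u$ lies in $O(1)$ blocks, and $\cX$ has bounded degree. It follows that both $\cT$ and $\cX$ have $\Theta(N)$ cells in each dimension. As $\cT\subseteq\cX$, the bound on $h_0^B(\cX,\FF_2)$ follows from Lemma \ref{lem:zero}.

Let $\alpha\in C^1(\cX)$, and set $\alpha(v,v)=0$ for every vertex $v$. Call a vertex \emph{bad} if some block containing it also contains a triangle on which $\delta\alpha=1$, and \emph{good} otherwise. Let $\eps$ be the fraction of bad vertices. Then $\eps=O(\|\delta\alpha\|)$, so it suffices to prove that $d(\alpha,B^1(\cX))=O(\eps)$.

If $u$ is good, then $\alpha(x,y)=\alpha(u,x)+\alpha(u,y)$ for all $x,y$ in any block containing $u$, whether or not $u,x,y$ are distinct. So $\alpha$ sums to zero along every closed walk in such a block. For $s\in S$, define $\theta_s\in C^0(\cT)$ by $\theta_s(v)=\alpha(v,sv)$. Let $u$ be good, and let $v$ be equal or adjacent to $u$ in $\cT$. If $s\in K_i$ and $u,v\in\tau\in\cT(2)$, then the closed walks $(u,v,sv,su)$, $(u,su,s^2u)$ and $(u,v,sv)$ lie in $K_i\tau$. They give
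\begin{align}
\alpha(u,v)+\alpha(su,sv)&=\theta_s(u)+\theta_s(v),\label{eq:square}\\
\theta_{s^2}(u)&=\theta_s(u)+\theta_s(su),\label{eq:power}\\
\alpha(u,sv)&=\alpha(u,v)+\theta_s(v).\label{eq:diagonal}
\end{align}

Let $\alpha_\cT$ be the restriction of $\alpha$ to $\cT$. In this paragraph and the next, norms are taken in $\cT$. A triangle on which $\delta\alpha_\cT=1$ has only bad vertices, so $\|\delta\alpha_\cT\|\leq\eps$. By \eqref{eq:square},
\begin{equation}\label{eq:generators}
\forall s\in S\ \colon\ \ \|\alpha_\cT+\alpha_\cT^s+\delta\theta_s\|\leq\eps.
\end{equation}
Proposition \ref{prop:invariant} now provides $f\in C^0(\cT)=C^0(\cX)$ with $\|\alpha_\cT+\delta f\|=O(\eps)$. Replace $\alpha$ by $\alpha+\delta f$, and define the $\theta_s$ from the new $\alpha$. This changes neither $d(\alpha,B^1(\cX))$ nor the set of bad vertices. Hence \eqref{eq:square}--\eqref{eq:generators} still hold, and now $\|\alpha_\cT\|=O(\eps)$.

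By \eqref{eq:generators}, $\|\delta\theta_s\|=O(\eps)$, so by Lemma \ref{lem:zero} each $\theta_s$ is within $O(\eps)$ of a constant. This constant cancels on the right side of \eqref{eq:power}, which gives $\|\theta_{s^2}\|=O(\eps)$. Since $K_i$ has odd order, each of its elements is a square in $K_i$. Thus $\|\theta_s\|=O(\eps)$ for all $s\in S$.

Finally, every edge of $\cX$ has the form $\{u,sv\}$, where $s\in S$ and $v$ is equal or adjacent to $u$ in $\cT$. Indeed, an edge $\{s_1x,s_2y\}$ with $x,y\in\tau$ and $s_1,s_2\in K_i$ has this form for $u=s_1x$, $v=s_1y$ and $s=s_2s_1^{-1}$. By \eqref{eq:diagonal}, $\alpha(u,sv)=1$ is possible only if $u$ is bad, or $\alpha_\cT(u,v)=1$, or $\theta_s(v)=1$. Each of these cases accounts for $O(\eps N)$ triples $(u,v,s)$. So the norm of $\alpha$ in $\cX$ is $O(\eps)$, as required.
\end{proof}

\subsection{A family of admissible pairs}\label{sec:example}

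Fix a prime $p\geq31^2$. For $n\geq3$, let $R=\FF_p[t]/(t^n)$. We index the rows and columns of $3\times3$ matrices over $R$ by $\ZZ/3$, and write $E_{i,j}$ for the matrix units. Put
\[
U_i=\{I+atE_{i,i+1}\mid a\in\FF_p\},\qquad H_i=\langle U_{i+1},U_{i+2}\rangle,\qquad P=\langle U_0,U_1,U_2\rangle.
\]
The group $P$ is a $p$-group, since it lies in the group $I+tM_3(R)$ of order $p^{9(n-1)}$. The group $H_i$ is the Heisenberg group of order $p^3$. It consists of the matrices
\[
(a,b,c)=I+atE_{i+1,i+2}+btE_{i+2,i}+ct^2E_{i+1,i},\qquad a,b,c\in\FF_p,
\]
which multiply by the rule
\begin{equation}\label{eq:heisenberg}
(a,b,c)(a',b',c')=(a+a',\ b+b',\ c+c'+ab').
\end{equation}
Comparing the positions of the entries shows that $H_0\cap H_1=U_2$ and $H_0\cap H_2=U_1$.

Let $\cT_n$ be the complex whose vertices are the cosets $gH_i$, for $g\in P$ and $i\in\ZZ/3$, and whose cells are the triangles $\tau_g=\{gH_0,gH_1,gH_2\}$ and their faces. The group $P$ acts on it from the left. The cyclic shift of indices $E_{i,j}\mapsto E_{i+1,j+1}$ is an automorphism $\sigma$ of $P$ of order $3$, with $\sigma(U_i)=U_{i+1}$. It acts on $\cT_n$ by $gH_i\mapsto\sigma(g)H_{i+1}$. Together these define an action of $G_n=P\rtimes\langle\sigma\rangle$.

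\begin{prop}\label{prop:example}
The pair $(\cT_n,G_n)$ is admissible. Its vertices have degree $2p^2$ and stabilizers of order $p^3$, and $|\cT_n(0)|\to\infty$ as $n\to\infty$.
\end{prop}

\begin{proof}
The order $3|P|$ of $G_n$ is odd. The group $P$ is transitive on triangles, and $\sigma$ rotates the triangle $\{H_0,H_1,H_2\}$. So $G_n$ is transitive on vertices and on edges. There are $3|P|/p^3$ vertices, so the stabilizers have order $p^3$. The triangles $\tau_g$ and $\tau_{gx}$ share a vertex when $x\in H_i$, and the $H_i$ generate $P$. Hence $\cT_n$ is connected.

By transitivity, it is enough to examine the link of the vertex $H_0$. Its edges are the pairs $\{gH_1,gH_2\}$ with $g\in H_0$. For such $g$, we may identify $gH_1$ with $gH_1\cap H_0=gU_2$, and $gH_2$ with $gU_1$. By \eqref{eq:heisenberg}, for $g=(a,b,c)$ the coset $gU_1$ corresponds to the point $(b,c)\in\FF_p^2$, and the coset $gU_2$ to the line of slope $a$ through this point. So the link is the incidence graph of points and non-vertical lines in $\FF_p^2$. It is $p$-regular and has $2p^2$ vertices.

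Let $A$ be its point-by-line incidence matrix. Two distinct points lie on exactly one non-vertical line, unless they have the same first coordinate. Hence
\[
AA^{T}=pI+J-W,
\]
where $J$ is the all ones matrix, and $W$ is the indicator matrix of having the same first coordinate. As $W$ is positive semidefinite, $AA^T\preceq pI$ on the orthogonal complement of the constants. So all the singular values of $A$ except the largest are at most $\sqrt p$. The link is therefore a $\frac1{\sqrt p}$-spectral expander, and $\frac1{\sqrt p}\leq\frac1{31}$.

Lastly, let $d=\pm1$, and assume that $P$ contains $I+rE_{i,i+d}$ for all $i$. Then it also contains, for all $i$, the commutator
\[
[I+rE_{i,i+d},\ I+rE_{i+d,i-d}]=I+r^2E_{i,i-d}.
\]
Starting from $r=t$, we find in $P$ an elementary matrix with off-diagonal entry $t^{2^j}$ for every $j\geq0$. These are distinct as long as $2^j<n$, so $|P|\to\infty$.
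\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The subgroups $K_1=U_0$ and $K_2=\langle\sigma\rangle$ have orders $p$ and $3$, and they generate $G_n$. Let $\cX_n=\cX(\cT_n,K_1,K_2)$. By Proposition \ref{prop:example}, $|\cX_n(0)|\to\infty$, and Proposition \ref{prop:blocks} applies with $M=p^3$ for every $n\geq3$.
\end{proof}

\section{\textbf{Open problems}}

The earlier constructions have properties that go beyond Theorem \ref{thm:main}, and which we do not claim for $\cX_n$. Their links have second eigenvalue as small as one wishes, and those of \cite{KOW} expand with non-abelian coefficients. This leaves two questions about the present method.

\begin{problem}
Does the argument extend to coefficients in a fixed finite group $\Lambda$, when the order of $G$ is prime to that of $\Lambda$?
\end{problem}

\begin{problem}
Is there an analogue of Proposition \ref{prop:invariant} for cochains of higher dimension, which would give an elementary proof of the main theorem of \cite{OAI}?
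\end{problem}

\appendix
\section{\textbf{Trickling down and the Cheeger inequality}}\label{app}

Both arguments are standard (cf.\ \cite{Opp}), and are included to keep the paper self-contained.

\begin{proof}[Proof of Lemma \ref{lem:zero}]
Let $\mu$ be the second largest eigenvalue of the normalized adjacency matrix of the $1$-skeleton. Since $\cT$ is connected, $\mu<1$. Let $\varphi$ be a real eigenfunction for $\mu$ with $\Ex[\varphi^2]=1$. The mean of $\varphi$ on the link of $u$ is $\mu\varphi(u)$. Applying \eqref{eq:spectral} in this link and averaging over $u$ gives
\[
\mu=\Ex[\varphi(v)\varphi(w)]\leq\mu^2+\frac{1-\mu^2}{31}.
\]
Subtracting $\mu^2$ and dividing by $1-\mu$, we get $\mu\leq\frac{1+\mu}{31}$, namely $\mu\leq\frac1{30}$.

Now let $\beta\in C^0(\cT)$. Adding a constant, we may assume that $b=\|\beta\|\leq\frac12$. Regarding $\beta$ as a real $\{0,1\}$-valued function, \eqref{eq:spectral} gives
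\[
\|\delta\beta\|=2b-2\Ex[\beta(u)\beta(v)]\geq2\left(1-\tfrac1{30}\right)b(1-b)\geq\frac b2.\qedhere
\]
\end{proof}

\begin{thebibliography}{DELLM}

\bibitem[CL]{CL} M.~Chapman and A.~Lubotzky, \emph{Stability of homomorphisms, coverings and cocycles II: Examples, applications and open problems}, arXiv:2311.06706.

\bibitem[DD]{DD} Y.~Dikstein and I.~Dinur, \emph{Coboundary and cosystolic expansion without dependence on dimension or degree}, arXiv:2304.01608.

\bibitem[DELLM]{DELLM} I.~Dinur, S.~Evra, R.~Livne, A.~Lubotzky and S.~Mozes, \emph{Locally testable codes with constant rate, distance, and locality}, STOC 2022.

\bibitem[EJ]{EJ} M.~Ershov and A.~Jaikin-Zapirain, \emph{Property (T) for noncommutative universal lattices}, Invent. Math. \textbf{179} (2010).

\bibitem[EK]{EK} S.~Evra and T.~Kaufman, \emph{Bounded degree cosystolic expanders of every dimension}, STOC 2016; arXiv:1510.00839.

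\bibitem[Gro]{Gro} M.~Gromov, \emph{Singularities, expanders and topology of maps. Part 2: From combinatorics to topology via algebraic isoperimetry}, Geom. Funct. Anal. \textbf{20} (2010).

\bibitem[HR]{HR} M.~Hopkins and A.~Ray, \emph{A simple sub-polynomial degree coboundary expander}, CCC 2026; arXiv:2605.22173.

\bibitem[KKL]{KKL} T.~Kaufman, D.~Kazhdan and A.~Lubotzky, \emph{Isoperimetric inequalities for Ramanujan complexes and topological expanders}, Geom. Funct. Anal. \textbf{26} (2016). Numbering as in arXiv:1409.1397.

\bibitem[KO1]{KO1} T.~Kaufman and I.~Oppenheim, \emph{Construction of new local spectral high dimensional expanders}, STOC 2018.

\bibitem[KO2]{KO2} T.~Kaufman and I.~Oppenheim, \emph{Coboundary and cosystolic expansion from strong symmetry}, ICALP 2021; arXiv:1907.01259.

\bibitem[KOW]{KOW} T.~Kaufman, I.~Oppenheim and S.~Weinberger, \emph{Coboundary expansion of coset complexes}, arXiv:2411.02819.

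\bibitem[KT]{KT} G.~Kun and A.~Thom, \emph{Inapproximability of actions and Kazhdan's property (T)}, arXiv:1901.03963.

\bibitem[LiM]{LiM} N.~Linial and R.~Meshulam, \emph{Homological connectivity of random $2$-complexes}, Combinatorica \textbf{26} (2006).

\bibitem[LuM]{LuM} A.~Lubotzky and R.~Meshulam, \emph{Random Latin squares and $2$-dimensional expanders}, arXiv:1307.3582.

\bibitem[MW]{MW} R.~Meshulam and N.~Wallach, \emph{Homological connectivity of random $k$-dimensional complexes}, Random Structures Algorithms \textbf{34} (2009).

\bibitem[OAI]{OAI} OpenAI, \emph{Bounded-degree coboundary expanders in every dimension}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[Opp]{Opp} I.~Oppenheim, \emph{Local spectral expansion approach to high dimensional expanders part I: Descent of spectral gaps}, Discrete Comput. Geom. \textbf{59} (2018).

\end{thebibliography}

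\end{document}
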